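\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Gra}{\mathcal{W}_0}
\newcommand{\vel}{\mathfrak{V}}
\newcommand{\dest}{\mathrm{dest}}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cutn}[1]{\left\lVert #1\right\rVert_{\square}}
\newcommand{\Lone}[1]{\left\lVert #1\right\rVert_{1}}

\title{A short proof of continuity and uniform convergence\\ for removal flip processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $F$-removal flip process repeatedly samples a tuple of vertices of a graph and erases the copy of $F$ on that tuple, if there is one. Ara\'ujo, Hladk\'y, Hng and \v{S}ileikis [\emph{Prominent examples of flip processes}] used Szemer\'edi's regularity lemma to show that the destination of the associated graphon trajectory depends continuously on the initial graphon, and that the convergence to it is uniform.

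We replace their regularity argument by one elementary inequality: the mass that a trajectory has yet to lose is at most $e(F)$ times its mass on the zero set of any $F$-free graphon. The same inequality shows that the convergence time is governed by the bounds in the removal lemma.
\end{abstract}
\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Removal processes}
In the triangle removal process of Bollob\'as and Erd\H{o}s, random triangles are erased from the complete graph on $n$ vertices until none is left. Bohman, Frieze and Lubetzky~\cite{BFL} proved that typically $n^{3/2+o(1)}$ edges survive. When the initial graph is arbitrary, a positive proportion of the edges may survive, and one can ask for their macroscopic structure. The theory of flip processes, due to Garbe, Hladk\'y, \v{S}ileikis and Skerman~\cite{GHSS}, is designed for such questions.

\subsection{Removal flip processes, trajectories and destinations}
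Throughout, $F$ is a fixed graph on the vertex set $[k]$ with $m:=e(F)\ge1$ edges. A step of the \emph{$F$-removal flip process} picks a uniformly random tuple $(v_1,\dots,v_k)$ of distinct vertices. If all the pairs $v_iv_j$ with $ij\in E(F)$ are edges, they are deleted. Otherwise nothing happens.

By~\cite{GHSS}, every graphon $W$ has a deterministic \emph{trajectory} $(\Phi^tW)_{t\ge0}$, and a large $n$-vertex graph close to $W$ typically evolves in $tn^2$ steps into a graph close to $\Phi^tW$. The trajectory decreases to a graphon $\dest(W)$, called the \emph{destination} of $W$. Ara\'ujo, Hladk\'y, Hng and \v{S}ileikis~\cite{AHHS} analysed several families of flip processes. Their central results on removal flip processes are as follows.

\begin{thm}[{\cite[Theorems 10.7 and 10.9]{AHHS}}]\label{thm:main}
For every graph $F$ with at least one edge, the $F$-removal flip process has the following properties.
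\begin{enumerate}[label=(\roman*)]
\item\label{en:cont} The map $W\mapsto\dest(W)$ on the space of graphons is continuous in the cut norm.
\item\label{en:unif} For each $\eps>0$ there is $T\ge0$ such that all graphons $W$ satisfy $\Lone{\Phi^TW-\dest(W)}<\eps$.
\end{enumerate}
\end{thm}

The bulk of the proof in~\cite{AHHS}, the only one we know of, is devoted to~\ref{en:cont}. It applies Szemer\'edi's regularity lemma to $\Phi^TW-\dest(W)$, discards the irregular and the sparse pairs, and finishes with a counting lemma for regular tuples of clusters. Part~\ref{en:unif} is then deduced by the Lov\'asz--Szegedy compactness theorem. The authors ask whether the removal lemma could take the place of the regularity lemma.

\subsection{Our results}
\subsubsection{A short proof of Theorem~\ref{thm:main} (Section~\ref{sec:proof})}
We show that neither lemma is needed. Let $Z$ be the zero set of an $F$-free graphon. Almost every copy of $F$ has an edge in $Z$, so at least a $1/m$ fraction of whatever a trajectory loses is taken from $Z$. Hence a graphon with little mass on $Z$ is close to its destination. Having little mass on a fixed set is stable under convergence in the cut norm, and this gives both parts of the theorem.

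The proof of~\ref{en:cont} involves no partitions and no compactness, and quotes only the existence of trajectories and Gr\"onwall's inequality. For~\ref{en:unif} we add the compactness theorem, as~\cite{AHHS} does.

The ingredients have precedents. Comparing a family of edge-disjoint copies of $F$ with a set of edges meeting all copies is the classical inequality between packings and covers. In~\cite[Theorem 10.14]{AHHS} it is applied, after Theorem~\ref{thm:main} and the removal lemma, to the late steps of the finite process. Testing a convergent sequence on the zero set of an $F$-free graphon comes from the graph limit proof of the removal lemma in~\cite[Section 11.8]{Lov}; see also~\cite{ES}. Our contribution is to combine the two on the level of trajectories.

\subsubsection{Speed of convergence (Section~\ref{sec:speed})}
This section is a supplement, and the proof of Theorem~\ref{thm:main} does not depend on it. We first answer the question of~\cite{AHHS} by showing that part~\ref{en:unif} and the removal lemma imply each other, with essentially the same bounds. So some argument of the strength of the removal lemma is unavoidable for~\ref{en:unif}. We then give a direct argument, adapted from Fox~\cite{Fox}, which dispenses with the compactness theorem as well and makes $T$ explicit.

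\section{Definitions and basics}

\subsection{Graphons}
We work on $\Omega=[0,1]$ with the Lebesgue measure $\pi$.\footnote{In~\cite{AHHS}, $\Omega$ is any separable atomless probability space. The measure algebra of such a space is isomorphic to that of $[0,1]$, and the isomorphism carries over kernels, norms, densities and trajectories. So no generality is lost.} All sets are measurable, null sets are ignored, and integrals over $\Omega^j$ are taken with respect to $\pi^j$. A \emph{kernel} is a bounded symmetric measurable function on $\Omega^2$, and a \emph{graphon} is a kernel with values in $[0,1]$. We write $\Gra$ for the set of graphons. The \emph{cut norm} of a kernel $h$ is
\[
\cutn{h}:=\sup_{A,A'\subseteq\Omega}\Big|\int_{A\times A'}h\Big|\le\Lone{h}\;.
\]
For a kernel $h$ and $\x=(x_1,\dots,x_k)\in\Omega^k$, put
\[
\Pi_h(\x):=\prod_{ij\in E(F)}h(x_i,x_j)\qquad\text{and}\qquad\Sigma_h(\x):=\sum_{ij\in E(F)}h(x_i,x_j)\;.
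\]
The \emph{density} of $F$ in a graphon $W$ is $t(F,W):=\int\Pi_W$, and $W$ is \emph{$F$-free} if $t(F,W)=0$. A \emph{box} is a set of the form $A_1\times\dots\times A_k\subseteq\Omega^k$.

We need two standard properties of the cut norm (cf.~\cite[Lemmas 10.23 and 8.22]{Lov}).

\begin{lem}\label{lem:cut}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{en:count} For $U,W\in\Gra$ and every box $B$ we have $\big|\int_B(\Pi_U-\Pi_W)\big|\le m\cutn{U-W}$.
\item\label{en:weak} If graphons $W^n$ converge to $U$ in the cut norm, then $\int_ZW^n\to\int_ZU$ for every $Z\subseteq\Omega^2$.
\end{enumerate}
\end{lem}
\begin{proof}
For~\ref{en:count}, change $U$ to $W$ on one edge $ij$ at a time. With the other variables fixed, the resulting error has the form $\int(U-W)(x_i,x_j)f(x_i)g(x_j)$ with $0\le f,g\le1$. Such an integral is at most $\cutn{U-W}$ in absolute value, because $f$ and $g$ are averages of indicator functions.

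Part~\ref{en:weak} is clear for finite disjoint unions of rectangles. These approximate every $Z$ in measure, and $|W^n-U|\le1$.
\end{proof}

For a measure-preserving bijection $\psi$ of $\Omega$, the graphon $W^\psi(x,y):=W(\psi(x),\psi(y))$ is called a \emph{relabelling} of $W$.

\begin{thm}[Lov\'asz and Szegedy~\cite{LS}; see {\cite[Theorem 9.23]{Lov}}]\label{thm:compact}
Every sequence of graphons has a subsequence whose terms can be relabelled so as to converge in the cut norm to a graphon.
\end{thm}

\subsection{Trajectories}
For the $F$-removal flip process, the \emph{velocity} defined in~\cite{GHSS} takes the form
\begin{equation}\label{eq:vel}
\vel W(x,y)=-\sum_{(i,j)}\int\Pi_W(\x)\big|_{x_i=x,\;x_j=y}\;.
\end{equation}
Here $(i,j)$ runs over the $2m$ orientations of the edges of $F$, and the integral is over the remaining $k-2$ variables. As shown in~\cite{GHSS}, for each $W\in\Gra$ the equation $\frac{\mathrm{d}}{\mathrm{d}t}W_t=\vel W_t$ with $W_0=W$ has a unique solution in $L^\infty(\Omega^2)$, which exists and lies in $\Gra$ for all $t\ge0$. By definition, $\Phi^tW=W_t$, and we use the shorter notation from now on. Uniqueness implies that $(W^\psi)_t=(W_t)^\psi$.

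The velocity is non-positive, so $W_t$ decreases and converges in $L^1$ to a graphon $W_\infty=\dest(W)$. Multiply~\eqref{eq:vel} by a kernel $h\ge0$ and integrate, first over $\Omega^2$ and then over time. This gives
\begin{equation}\label{eq:loss}
\int h\cdot(W_s-W_t)=2\int_s^t\Big(\int\Sigma_h\,\Pi_{W_\tau}\Big)\D\tau\qquad\text{for }0\le s<t\le\infty\;,
\end{equation}
where the case $t=\infty$ follows by monotone convergence. (A version for rectangles appears in~\cite[Lemma 10.6]{AHHS}.) The next lemma records two consequences. Its second part is known from~\cite{GHSS}, with a different constant.

\begin{lem}\label{lem:traj}
Let $U,W\in\Gra$ and $T>0$.
\begin{enumerate}[label=(\roman*)]
\item\label{en:decay} We have $t(F,W_T)\le1/(2mT)$. In particular, $W_\infty$ is $F$-free.
\item\label{en:lip} We have $\cutn{U_T-W_T}\le e^{2m^2T}\cutn{U-W}$.
\end{enumerate}
\end{lem}
\begin{proof}
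For $h=1$, identity~\eqref{eq:loss} and monotonicity yield $1\ge2m\int_0^Tt(F,W_\tau)\D\tau\ge2mT\cdot t(F,W_T)$. Since $W_\infty\le W_T$, this proves~\ref{en:decay}.

For $h=\frac12(\indic_{A\times A'}+\indic_{A'\times A})$, the function $2\Sigma_h$ is a sum of $2m$ indicators of boxes. Subtracting the identities~\eqref{eq:loss} for $U$ and $W$ and using Lemma~\ref{lem:cut}\ref{en:count}, we see that the continuous function $f(t):=\cutn{U_t-W_t}$ obeys $f(t)\le f(0)+2m^2\int_0^tf$. Gr\"onwall's inequality gives~\ref{en:lip}.
\end{proof}

\section{Continuity of destinations and uniform convergence}\label{sec:proof}

Both parts of Theorem~\ref{thm:main} rest on the following inequality.

\begin{lem}\label{lem:key}
Let $V$ be an $F$-free graphon with zero set $Z:=\{(x,y):V(x,y)=0\}$. Then for all $W\in\Gra$ and $T\ge0$ we have
\[
\Lone{W_T-W_\infty}\le m\int_ZW_T\le m\Lone{W_T-V}\;.
\]
\end{lem}
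\begin{proof}
Since $\Pi_V=0$ almost everywhere, almost every $\x$ has $(x_i,x_j)\in Z$ for some $ij\in E(F)$. That is, $\Sigma_1=m\le m\Sigma_{\indic_Z}$ almost everywhere. Comparing~\eqref{eq:loss} for $h=1$ and for $h=\indic_Z$, we get
\[
\int(W_T-W_\infty)\le m\int_Z(W_T-W_\infty)\le m\int_ZW_T\;.
\]
The second inequality of the lemma holds because $V$ vanishes on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider graphons $W^n$ converging to $U$ in the cut norm, and fix $T>0$. By Lemma~\ref{lem:traj}, the graphon $U_\infty$ is $F$-free and $W^n_T\to U_T$ in the cut norm. Let $Z$ be the zero set of $U_\infty$. Lemma~\ref{lem:key} and Lemma~\ref{lem:cut}\ref{en:weak} give
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\Lone{W^n_T-W^n_\infty}\le m\lim_{n\to\infty}\int_ZW^n_T=m\int_ZU_T\le m\Lone{U_T-U_\infty}\;.
\end{equation}
The right-hand side tends to $0$ as $T\to\infty$.

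To prove~\ref{en:cont}, pass from $W^n_\infty$ to $U_\infty$ through $W^n_T$ and $U_T$. The triangle inequality and~\eqref{eq:tail} show that
\[
\limsup_{n\to\infty}\cutn{W^n_\infty-U_\infty}\le(m+1)\Lone{U_T-U_\infty}\;.
\]
Letting $T\to\infty$ completes the proof of~\ref{en:cont}.

If~\ref{en:unif} fails for some $\eps>0$, choose graphons $W^n$ with $\Lone{W^n_n-W^n_\infty}\ge\eps$. Relabelling preserves this inequality, so by Theorem~\ref{thm:compact} we may assume that $W^n\to U$ in the cut norm along a subsequence. By monotonicity, $\Lone{W^n_T-W^n_\infty}\ge\eps$ whenever $n\ge T$. This contradicts~\eqref{eq:tail} once $T$ is large.
\end{proof}

\section{Speed of convergence}\label{sec:speed}

\subsection{Comparison with the removal lemma}
Let $\rho(W)$ be the $L^1$-distance from $W$ to the set of $F$-free graphons. The removal lemma for graphons says that $\rho(W)$ is small whenever $t(F,W)$ is small enough. Lemma~\ref{lem:key} shows that
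\[
\rho(W)\le\Lone{W-\dest(W)}\le m\rho(W)\;,
\]
so the trajectory finds a nearest $F$-free graphon up to a factor of $m$. This lets us translate between the removal lemma and convergence times. The second implication below is implicit in~\cite[Proposition 10.10]{AHHS}.

\begin{prop}\label{prop:equiv}
Let $\eps,\delta,T>0$.
\begin{enumerate}[label=(\roman*)]
\item\label{en:to} If $\rho(W)<\eps/m$ for all graphons with $t(F,W)\le\delta$, then Theorem~\ref{thm:main}\ref{en:unif} holds for $\eps$ with $T=1/(2m\delta)$.
\item\label{en:from} If Theorem~\ref{thm:main}\ref{en:unif} holds for $\eps$ and $T$, then $\rho(W)<2\eps$ for all graphons with $t(F,W)\le\eps/(2mT)$.
\end{enumerate}
\end{prop}
\begin{proof}
In~\ref{en:to}, Lemma~\ref{lem:traj}\ref{en:decay} gives $t(F,W_T)\le\delta$, and so $\Lone{W_T-W_\infty}\le m\rho(W_T)<\eps$ by Lemma~\ref{lem:key}. In~\ref{en:from}, identity~\eqref{eq:loss} gives $\Lone{W-W_T}\le2mT\cdot t(F,W)\le\eps$, and so $\rho(W)\le\Lone{W-W_\infty}<2\eps$.
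\end{proof}

\subsection{An explicit bound}
We finish with a proof of Theorem~\ref{thm:main}\ref{en:unif} that uses neither Theorem~\ref{thm:compact} nor the removal lemma. It gives the bound which~\cite{AHHS} anticipated from a positive answer to their question.

\begin{prop}\label{prop:tower}
For $0<\eps\le1/2$, Theorem~\ref{thm:main}\ref{en:unif} holds with $T$ a tower of twos of height $O_F(\log(1/\eps))$.
\end{prop}

The method is Fox's entropy increment~\cite{Fox}, in the form given by Conlon and Fox~\cite[Section 2.2]{CF}, who iterate the weak regularity lemma following Tao~\cite{Tao}. Here it is shortened by the fact that $W_T-W_\infty$ comes with a fractional decomposition into copies of $F$.

For a finite partition $\cp$ of $\Omega$ and an integrable function $f$ on $\Omega^j$, let $f_\cp$ be obtained by averaging $f$ over each product of $j$ parts. The weak regularity lemma of Frieze and Kannan~\cite{FK} states that, for a graphon $D$ and $\gamma>0$, every $\cp$ has a refinement $\cq$ with
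\begin{equation}\label{eq:FK}
\cutn{D-D_\cq}\le\gamma\qquad\text{and}\qquad|\cq|\le4^{1/\gamma^2}|\cp|\;.
\end{equation}
Indeed, start from $\cq=\cp$, and refine $\cq$ by $A$ and $A'$ as long as some rectangle $A\times A'$ violates the first inequality. By the Pythagorean theorem, each step increases $\int D_\cq^2\le1$ by more than $\gamma^2$.

We also use Pinsker's inequality~\cite[Lemma 11.6.1]{CT}: probability densities $p$ and $q$ satisfy $\int q\ln(q/p)\ge\frac12\Lone{q-p}^2$.

\begin{proof}[Proof of Proposition~\ref{prop:tower}]
Isolated vertices of $F$ do not affect~\eqref{eq:vel}, so assume that there are none. Suppose that $T>0$ and that the graphon $D:=W_T-W_\infty$ has $d:=\Lone{D}\ge\eps$. Our task is to bound $T$. Put $\eta:=d/(3m)$ and $\mu:=2\int_T^\infty\Pi_{W_\tau}\D\tau$. By~\eqref{eq:loss}, we have
\begin{equation}\label{eq:mu}
\int\mu\,\Sigma_h=\int hD\quad\text{for all kernels }h\ge0\;,\qquad\text{and so}\qquad\int\mu=3\eta\le1\;.
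\end{equation}

Set $\beta(M):=\big(\eps/(6mM^k)\big)^{m+k+1}$. Let $\cp_0:=\{\Omega\}$, and obtain $\cp_{r+1}$ from $\cp_r$ by~\eqref{eq:FK} with $\gamma=\beta(|\cp_r|)/(2m)$. The numbers $H_r:=\int D_{\cp_r}\ln D_{\cp_r}$ satisfy $H_0=d\ln d$ and $H_r\le0$. By Pinsker's inequality,
\[
H_{r+1}-H_r=\int D_{\cp_{r+1}}\ln\frac{D_{\cp_{r+1}}}{D_{\cp_r}}\ge\frac1{2d}\Lone{D_{\cp_{r+1}}-D_{\cp_r}}^2\;.
\]
Hence $\sum_r\Lone{D_{\cp_{r+1}}-D_{\cp_r}}^2\le2d^2\ln(1/d)\le18m^2\eta^2\ln(1/\eps)$. So for some $r\le18m^2\ln(1/\eps)$, the partitions $\cp:=\cp_r$ and $\cq:=\cp_{r+1}$ satisfy $\Lone{D_\cq-D_\cp}\le\eta$. Write $M:=|\cp|$.

Let $h$ be the indicator of $\{D_\cq<\eta\}$, and let $G:=\{\x:\Sigma_h(\x)=0\}$. Averaging is self-adjoint and $(\Sigma_h)_\cp=\Sigma_{h_\cp}$, so~\eqref{eq:mu} gives
\[
\int_{\Omega^k\setminus G}\mu_\cp\le\int\mu_\cp\,\Sigma_h=\int\mu\,\Sigma_{h_\cp}=\int h_\cp D=\int hD_\cp\le\int hD_\cq+\eta\le2\eta\;.
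\]
Thus $\int_G\mu_\cp\ge\eta$, and some box $B=A_1\times\dots\times A_k$ with all $A_i\in\cp$ has $\int_{G\cap B}\mu_\cp\ge\theta:=\eta/M^k$. Applying~\eqref{eq:mu} to the kernel $\indic_{A_i}(x)+\indic_{A_i}(y)$, we get $\theta\le\int_B\mu\le2\pi(A_i)$ for each $i$. Since $\mu_\cp\le1/\pi^k(B)$ on $B$, it follows that
\[
\pi^k(G)\ge\theta\,\pi^k(B)\ge(\theta/2)^{k+1}\;.
\]
On $G$ we have $\Pi_{D_\cq}\ge\eta^m$, and therefore $t(F,D_\cq)\ge\beta(M)$. Lemma~\ref{lem:traj}\ref{en:decay} and Lemma~\ref{lem:cut}\ref{en:count} now yield
\[
\frac1{2mT}\ge t(F,W_T)\ge t(F,D)\ge t(F,D_\cq)-m\cutn{D-D_\cq}\ge\frac{\beta(M)}2\;,
\]
so $T\le1/\beta(M)$.

Finally, by~\eqref{eq:FK} the numbers $y_j:=|\cp_j|/\eps\ge2$ satisfy $y_{j+1}\le2^{y_j^C}$ for a constant $C=C(F)$. As $y_0=1/\eps$ and $r\le18m^2\ln(1/\eps)$, the quantity $1/\beta(M)$ is less than a tower of twos of height $O_F(\log(1/\eps))$, whatever $W$ and $T$ are.
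\end{proof}

\end{document}
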